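\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{d_{\scriptscriptstyle D}}
\newcommand{\R}{\mathbb R}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\qb}{\mathbf b}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\w}{\wedge}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the types of almost contact metric five-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension five, the classification of Chinea and Gonz\'alez-D\'avila allows $1024$ strict types of almost contact metric structures. For $1022$ of them we decide whether they occur: $849$ do and $173$ do not.
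\end{abstract}

\maketitle

\section{Introduction}

Following Gray and Hervella \cite{GH}, Chinea and Gonz\'alez-D\'avila \cite{CG} split the intrinsic torsion $\xi$ of an almost contact metric structure into components $\xi_{(i)}\in\mathcal C_i$, $1\le i\le12$. A structure has \emph{strict type} $I$ if $\xi_{(i)}$ vanishes nowhere for $i\in I$ and identically for $i\notin I$. Every structure has a strict type near each point of a dense open set. Thus the classification raises a local question: which sets $I$ occur?

Marrero \cite{Mar} proved that $\{5,6\}$ does not occur in dimension greater than three. Mart\'in Cabrera \cite{MC1,MC2} excluded further types by means of the identities $d^2\eta=0$ and $d^2F=0$. These results leave open whether the remaining types exist.

Here we study dimension five. Only $\mathcal C_1$ and $\mathcal C_3$ vanish in this dimension, so there are $1024$ candidates. Corollary 4.2 of \cite{MC1} excludes $28$ of them, and Puhle \cite{Pu} gave examples of several types. We prove the following result (Theorems \ref{non} and \ref{ex}).
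\smallskip

\textit{Let $I\subset\{2,4,5,\dots,12\}$ be different from $\{6,8,10,12\}$ and $\{5,6,9,10,11\}$. Then $I$ is the strict type of an almost contact metric five-manifold if and only if it matches none of the following rules.}
\begin{center}
\begin{tabular}{cll}
\toprule
&$I$ contains&$I$ omits\\
\midrule
R1&$5,6$&$4$, one of $7,8$, and one of $10,11$\\
R2&$6,8$&$7,12$, and one of $9,10$\\
R3&$6,11$&$10,12$, and one of $7,9$\\
R4&$6$ and one of $5,8,11$&$4,7,10$\\
R5&$6,11$&$2,9,10$, and one of $4,7$\\
R6&$5,10$&$2,4,9,11,12$\\
R7&$5,6$&$2,4,8,9$, and one of $7,12$\\
\midrule
R8&\multicolumn{2}{l}{$I$ is $\{2,10\}$, $\{4,10\}$, $\{10,12\}$, $\{2,6,10\}$, $\{4,6,10\}$, $\{6,10,12\}$,}\\
&\multicolumn{2}{l}{$\{2,9,10\}$, $\{9,10,12\}$, $\{4,5,6,10\}$ or $\{4,5,6,7,10\}$}\\
\bottomrule
\end{tabular}
\end{center}
Here ``one of'' means ``at least one of''. The rules exclude $173$ types, and $849$ types occur. We have not been able to decide the other two. Our examples are local, and no claim is made about compact ones.

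In particular $\mathcal C_5\oplus\mathcal C_7$ occurs strictly. Hence part (ii) of \cite[Theorem 4.1]{MC1} does not hold in dimension five (Remark \ref{57}).

Rules R1--R4 are first consequences of $d^2=0$, of the kind used in \cite{Mar,MC1}. The other rules come from differentiating further. Throughout we describe a structure by three two-forms, as is done for $SU(2)$-structures in \cite{CS} and for four-manifolds in \cite{Do}. Most of the examples come from two constructions, one based on pairs of maps of the plane and one on curves of invariant coframes of a Lie group.

\section{Preliminaries}

Let $(\varphi,\zeta,\eta,\langle\cdot,\cdot\rangle)$ be an almost contact metric structure on a five-manifold \cite{Bl}. Put $F=\langle\cdot,\varphi\cdot\rangle$ and $D=\ker\eta$. We shrink the manifold whenever convenient, and ``type'' means strict type.

A form $\om$ is \emph{horizontal} if $\zeta\lrcorner\,\om=0$. For such a form we write $\om'=\mathcal L_\zeta\om$ and
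\[
d\om=\dd\om+\eta\w\om',\qquad d\eta=\beta+\eta\w a,
\]
with $\dd\om,\beta,a$ horizontal. We call $\om$ \emph{basic} if $\om'=0$, and \emph{closed} if $\dd\om=0$. The \emph{Lee form} of a nondegenerate horizontal two-form $\om$ is the horizontal one-form $\vt$ with $\dd\om=\vt\w\om$. That of $F$ is denoted by $\theta$.

The wedge product is a conformal inner product of signature $(3,3)$ on $\Lambda^2D^*=\Lambda^+\oplus\Lambda^-$. Orthogonality of two-forms refers to it. In an adapted coframe, $\Lambda^+$ is spanned by
\[
F=\om_1=e^{01}+e^{23},\qquad \om_2=e^{02}+e^{31},\qquad \om_3=e^{03}+e^{12}.
\]
Let $\Pi=\operatorname{span}(\om_2,\om_3)$, and let $\Omega$ be any nonzero complex multiple of $\om_2+i\om_3$. Conversely, $\eta$, $\zeta$, a horizontal form $F$ with $F^2>0$, and a positive plane $\Pi\perp F$ determine a structure. We decompose
\[
\beta=\mu F+\beta^\Pi+\beta^-,\qquad F'=\lambda F+\gamma+(F')^-,\qquad \beta^\Pi=b_2\om_2+b_3\om_3,\quad\gamma\in\Pi .
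\]

\begin{lemma}\label{dict}
The component $\xi_{(2)}$ vanishes if and only if $\Re\Omega$ and $\Im\Omega$ have the same Lee form. Each other $\xi_{(i)}$ vanishes together with the tensor below it:
\[
\begin{array}{c|ccccccccc}
i&4&5&6&7&8&9&10&11&12\\\hline
&\theta&\lambda&\mu&\beta^-&(F')^-&(\Omega')^-&\beta^\Pi&\gamma-(b_2\om_3-b_3\om_2)&a
\end{array}
\]
\end{lemma}

\begin{proof}
Compare \cite[Section 5]{MC1}. The components $2$ and $4$ are the horizontal Nijenhuis tensor, that is $(\dd\Omega)^{1,2}$, and $\dd F$. Moreover $a=\nabla_\zeta\eta$. On $D$, the skew part of $\nabla\eta$ is $\beta/2$. Its symmetric part lies in $\R\oplus(\Lambda^+\otimes\Lambda^-)$ and is recorded by $\lambda$ and the $(\om_i')^-$. Finally, expanding $\mathcal L_\zeta F$ gives $\nabla_\zeta F|_D=\gamma-\beta^\Pi(\cdot,\varphi\cdot)$.
\end{proof}

A type is \emph{special} if it contains $10$ but not $11$. A structure is \emph{aligned} if $\beta^\Pi\ne0$ and $\gamma=q(b_2\om_3-b_3\om_2)$ for a function $q>0$. Special types correspond to $q=1$. The next lemma extends the use of conformal changes in \cite{CM}.

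\begin{lemma}\label{scale}
$(i)$ If a non-special type $I$ occurs, so do $I\cup\{12\}$, $I\cup\{4,5\}$ and $(I\cup\{4\})\setminus\{5\}$.

\noindent$(ii)$ If a special type $I$ occurs, so do $I\cup\{11\}$, $I\cup\{4,5,12\}$ and $(I\cup\{4,12\})\setminus\{5\}$.

\noindent$(iii)$ An aligned structure with $\theta=a=0$ yields special types $I$ with the same indices among $2,6,7,8,9$, and with $I\cap\{4,5,12\}$ as follows:
\[
\begin{array}{lll}
\mathrm{(a)}&q\text{ constant},\ \lambda=0:&\emptyset;\\
\mathrm{(b)}&q\text{ nonconstant},\ q'=\lambda=0:&\{4\}\text{ and }\{12\};\\
\mathrm{(c)}&q\text{ constant},\ \lambda\neq0:&\{5\};\\
\mathrm{(d)}&q\text{ nonconstant},\ \lambda\ne0,\ \lambda\ne q'/q:&\{4,5\}\text{ and }\{5,12\};\\
\mathrm{(e)}&q'\ne0,\ \lambda=0:&\{4,5\}\text{ and }\{12\}.
\end{array}
\]
\end{lemma}

\begin{proof}
Replace $(\eta,F)$ by $(f\eta,hF)$, with $f,h>0$. Then $a,\theta,\lambda,\beta,\gamma$ become
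\[
a-\dd\log f,\quad\theta+\dd\log h,\quad(\lambda+h'/h)/f,\quad f\beta,\quad h\gamma/f .
\]
The indices $2,6,\dots,10$ are unaffected, and $q$ becomes $hq/f^2$. We can prescribe $h'/h$ everywhere and $\dd h$ at a point. A constant factor in $f$ ensures $11$ whenever $10$ is present. This gives $(i)$ and, taking $h=f^2$ to keep a type special, $(ii)$. For $(iii)$ take $(f,h)=(1,1/q)$ or $(\sqrt q,1)$, and note that $\dd q\equiv0$ forces $q$ to be constant because $\beta\ne0$.
\end{proof}

\begin{lemma}\label{two}
Consider a structure of type $I$ and a bundle $V\subset\Lambda^2D^*$ of rank at most three which contains $F,F',\beta$ but not $\Pi$. If $9\in I$ or $V'\subset V$, then $I\cup\{2\}$ occurs. In particular this holds if $I$ contains $9$ and one of $7,8$.
\end{lemma}

\begin{proof}
Assume $2\notin I$. Choose $\pi\in\Pi$ and $x\in V^\perp$ with $x\w\pi\ne0$. Then choose $y\in V^\perp\cap\pi^\perp$ outside $\Pi$. The bivector of $x$ and $y$ is an element $L\in\mathfrak{so}(3,3)=\mathfrak{sl}(D)$ which kills $V$ and does not preserve $\Pi$.

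Replace $\Pi$ by $e^{fL}\Pi$, where $f=f'=0$ at a chosen point. This can affect only the indices $2$ and $9$. At that point $\Omega'$ is unchanged, while $\dd\Omega$ changes by $\dd f\w L\Omega$. For suitable $f$ this creates $2$. If $V'\subset V$, we can take $L$ and $f$ basic, and then the absence of $9$ is preserved too.
\end{proof}

\section{Exterior derivatives of the two-forms of the structure}

Splitting $d^2=0$ into its horizontal and vertical parts gives
\begin{equation}\label{d2}
\begin{gathered}
\dd^2\om=-\beta\w\om',\qquad(\dd\om)'=\dd\om'-a\w\om',\\
\dd\beta=-a\w\beta,\qquad\beta'=\dd a .
\end{gathered}
\end{equation}

\begin{lemma}\label{Om}
Suppose that $2,9\notin I$ and $\gamma\ne0$. Normalise $\Omega$ by $\Omega'=k\Omega+F$. Then $\dd\Omega=(\theta-a)\w\Omega$ and
\begin{equation}\label{star}
\bigl((\theta-a)'-\dd k+ka\bigr)\w\Omega=0,\qquad(\dd\theta-\beta')\w\Omega+\beta\w\Omega'=0 .
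\end{equation}
\end{lemma}

\begin{proof}
Write $\dd\Omega=\vt\w\Omega$ with $\vt$ real. Differentiating along $\zeta$ gives
\[
(\vt'-\dd k+ka)\w\Omega=(\theta-a-\vt)\w F .
\]
The left side has type $(2,1)$ and the right side is real, so both vanish. The last identity is $\dd^2\Omega=-\beta\w\Omega'$.
\end{proof}

We identify horizontal three-forms with one-forms by minus the Hodge star. Wedging with $\om_1,\om_2,\om_3$ then becomes an action of the quaternion units $\qi,\qj,\qk$ on one-forms. If $8,9\notin I$, then $\qi',\qj',\qk'$ are given by the same formulas as the $\om_i'$, without the terms in $\lambda$.

\begin{proposition}\label{shear}
Let $I$ be a special type with $8,9\notin I$. If $2,12\notin I$, then $\{5,6\}\not\subset I$. If $5,7\notin I$, then $I$ does not contain exactly one of $2,4,12$.
\end{proposition}

\begin{proof}
Choose the frame so that $\beta^\Pi=b\om_3$. Then
\[
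\om_1'=\lambda\om_1-b\om_2,\qquad\om_2'=b\om_1+\lambda\om_2+\kappa\om_3,\qquad\om_3'=\lambda\om_3-\kappa\om_2 .
\]
If $a=0$, then $\beta'=0$, so $\mu'=-\lambda\mu$, $b'=-\lambda b$ and $\kappa=-\mu$.

Let $2,12\notin I$. Apply Lemma \ref{Om} with $\Omega=(\om_2+i\om_3)/b$ and $k=2\lambda+i\mu$. It shows that $\om_2,\om_3$ have Lee form $\theta+\dd\log b$ and that $\theta'=2\dd\lambda+\qi\,\dd\mu$. On the other hand, $(\theta\w F)'=\dd F'$ reads $\theta'=\dd\lambda+2\qk\,\dd b$. Hence
\[
\dd\lambda\w\om_2-\dd\mu\w\om_3-2\dd b\w\om_1=0 .
\]
Applying $\dd$ gives $0=\mu'b+2b'\mu=-3\lambda\mu b$, which is the first claim. If $\lambda=0$, then $\dd\mu=2\qj\,\dd b$, and both differentials are basic. Since $\qj'\neq0$, the functions $b$ and $\mu$ are constant. If also $7\notin I$, then $0=\dd\beta=\theta\w\beta$, so $4\notin I$.

Let $4,5,7,12\notin I$. The forms $F'=-b\om_2$, $F''=\mu\beta-(b^2+\mu^2)F$ and $F'''=-(b^2+\mu^2)F'$ are closed. Hence $b^2+\mu^2$ and $\mu$ are constant. So $\om_2,\om_3$ are closed and $2\notin I$.

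Let $2,4,5,7\notin I$. By \eqref{d2} the form $b\om_2$ has Lee form $a$, and by Lemma \ref{Om} the form $\om_2/b$ has Lee form $-a$. So all the $\om_i$ are closed and $a=\dd\log b$. Apply \eqref{d2} to the rescaled form $b\eta$. We find that $b\beta$ is closed and basic, whence $\kappa=-\mu$, and that $(\kappa/b)\om_2$ is closed. Thus $\mu/b$ is constant. Since $b\beta=b^2((\mu/b)\om_1+\om_3)$ is closed, $b$ is constant and $12\notin I$.
\end{proof}

\begin{proposition}\label{deep}
If $5,6\in I$ and $2,4,8,9\notin I$, then $7,12\in I$.
\end{proposition}

\begin{proof}
We show that $\beta^-\not\equiv0$ and that $\beta'$ is not proportional to $\beta$. Both statements are invariant under rescaling $\eta$. Since $\beta\w F'=0$, we have $\gamma\ne0$. So we may assume
\[
\om_1'=\lambda\om_1+\om_2,\qquad\om_2'=-\om_1+\lambda\om_2+\kappa\om_3,\qquad\om_3'=\lambda\om_3-\kappa\om_2 .
\]
By Lemma \ref{Om}, the forms $\om_2,\om_3$ have Lee form $-a$. Equations \eqref{d2} for $F$ and \eqref{star} become
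\begin{equation}\label{five}
\begin{gathered}
\dd\lambda=(\lambda-2\qk)a,\qquad a'=2\qk a+\qi(\dd\kappa-\kappa a),\\
b_2=-\lambda\mu,\qquad b_2'=2\kappa b_3-2\mu,\qquad b_3'=-2\kappa b_2 .
\end{gathered}
\end{equation}
Put $\lambda=2\cot\tau$, $s=\sin\tau$, $c=\cos\tau$, $\psi=\dd\tau$, $\mu=Gs$, $b_3=2GR$, and
\begin{gather*}
v=1-\tau',\quad K=\kappa s,\quad P=\tfrac12(3c^2-1),\\
J=c\qi-s\qj,\quad L=s\qi+c\qj,\quad z=v-KJ,\quad w=R+PJ .
\end{gather*}
Then $JL=\qk$ and $J'=zL$. The self-dual part of $\beta$ corresponds to $G\qb$, where
\[
\qb=s\qi-2c\qj+2R\qk=3scJ+2w\qk .
\]
The first line of \eqref{five}, together with $\psi'=-\dd v-(1-v)a$, gives
\begin{equation}\label{dv}
a=-(\lambda/2+\qk)\psi,\qquad\dd v-J\dd K=-2z\qk\psi .
\end{equation}
Applying $\dd$ to $a\w\om_1=\psi\w(\om_2-\lambda\om_1/2)$ gives $\mu'+2\lambda\mu=\frac32\lambda\mu\tau'$. With the second line of \eqref{five} we obtain
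\begin{equation}\label{GR}
G'=-\lambda(1+v)G,\qquad R'=\lambda\bigl(R(1+v)+K\bigr),\qquad KR-vP=1 .
\end{equation}

If $\psi\equiv0$, then $v=1$ and $\tau,K,R$ are constant. This contradicts $R'=\lambda(2R+K)$, because $KR=1+P>0$. If $K\equiv0$, then $vP=-1$ makes $\dd v$ a real multiple of $\psi$, contrary to \eqref{dv}. So we may assume $\psi\ne0$ and $K\ne0$.

We claim that the real function $C$ defined by $zw=C-J$ is constant. Let $\om_L=s\om_1+c\om_2$. Then $\dd\om_L=(J+\lambda L/2)\psi$ and $\dd\om_3=(\lambda\qk/2-1)\psi$. Hence \eqref{dv} says that $\sqrt{v-iK}\,(\om_L+i\om_3)/s$ is closed. The derivative of this form along $\zeta$ is therefore orthogonal to $\beta$, which means
\[
w\bigl(z'/z+\lambda(1+z)\bigr)=-3scJz,
\]
with $J$ treated as a constant in this formula. By \eqref{GR}, this is equivalent to $C'=0$.

Now put $X=\dd R-\qb\psi$. From \eqref{dv} and the differential of $KR-vP=1$ we get $\dd C=zX$ and
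\begin{equation}\label{wv}
\bar w\,\dd v=-JKX+\bigl(2(KP-Rv)\qk-3scJ\bar z\bigr)\psi .
\end{equation}
Expand $X'=\dd R'-R'a-\qb'\psi-\qb\psi'$ using \eqref{dv} and \eqref{GR}. The terms in $\dd v$ add up to $(\lambda+2\qk)\bar w\,\dd v$. After substituting \eqref{wv}, the terms in $\psi$ cancel and
\[
X'=\bigl(\lambda(1+z)-2KL\bigr)X .
\]
Thus $0=(\dd C)'=(zX)'$ is the product of $X$ with a quaternion whose component in $\operatorname{span}(L,\qk)$ is $-3KzL\neq0$. So $X=0$ and $C$ is constant.

Since $\dd R=\qb\psi$, the functions $\tau$ and $R$ are independent. By $zw=C-J$ and \eqref{wv}, the functions $v,K$ and the quaternion taking $\psi$ to $\dd v$ are analytic in $(\tau,R)$ on the connected set $\{0<\tau<\pi,\ w\ne0\}$. An identity among them can therefore be tested at $(\tau,R)=(\pi/2,0)$. There
\[
v=2,\quad R'=0,\quad\qb=\qi,\quad\qb'=-\qj,\quad\psi'=(2K\qi-\qk)\psi .
\]
In particular $\beta'$ is not proportional to $\beta$.

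If $\beta^-\equiv0$, then $\dd\beta=-a\w\beta$ reads $\qb g+(3s\qj+2\qk\qb)\psi=0$, where $g=\dd\log G$. At the test point this gives $g=5\qk\psi$, while \eqref{GR} gives $g'=6\psi$. The derivative of the left side along $\zeta$ is then $-5(\qi+K\qk)\psi\ne0$, a contradiction.
\end{proof}

\section{Non-existence of certain types}

\begin{theorem}\label{non}
No type matching one of the rules \textup{R1--R8} occurs in dimension five.
\end{theorem}

\begin{proof}
R1. If $\theta=0$, then $0=\beta\w F'=\lambda\mu F^2+\beta^\Pi\w\gamma+\beta^-\w(F')^-$. The second term vanishes unless $10,11\in I$, and the third unless $7,8\in I$.

R2. Here $\beta'=0$ and $\beta^-=0$, so $\mu(F')^-+b_2(\om_2')^-+b_3(\om_3')^-=0$.

R3. Here $\beta'=0$ and $\beta\w\Omega=0$, so $\beta\w\Omega'=0$. Since $\gamma\ne0$, the form $\Omega'$ has a nonzero component along $F$. Hence $\beta^-\w(\Omega')^-\ne0$.

R4. Rescale $\eta$ so that $\beta=\pm F$. Then \eqref{d2} gives $a=0$ and $F'=0$.

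R5. Since $\beta\w\Omega=0$, we have $\beta'\w\Omega=-\beta\w F$, and \eqref{star} becomes $\dd\theta\w\Omega=-2\beta\w F$. So $\theta\not\equiv0$. If $\beta=\mu F$, then $\theta=-a-\dd\log|\mu|$. This gives the incompatible value $\dd\theta\w\Omega=\beta\w F$.

R6. With $\Omega$ as in Lemma \ref{Om}, the condition $q=1$ reads $F^2=\beta\w\Im\Omega$. The right side is basic, by $\beta'=0$ and \eqref{star}. So $\lambda=0$.

R7. This is Proposition \ref{deep}.

R8. If $I$ is special and $4,\dots,8\notin I$, then $\beta=b\om_3$ and $F'=-b\om_2$ have Lee forms $-a$ and $a$. So $2\in I$ if and only if $12\in I$. The other sets are excluded by Proposition \ref{shear}.
\end{proof}

\begin{remark}
For each value of $I\cap\{6,7,10,11\}$ there are $64$ types. The rules exclude the following numbers of them, and none for the other values. The total is $173$.
\[
\begin{array}{ccccc}
\{6\}&\{6,11\}&\{6,7\}&\{6,7,11\}&\{10\}\\
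32&52&8&25&7\\[1mm]
\{7,10\}&\{6,10\}&\{6,7,10\}&\{6,10,11\}&\{6,7,10,11\}\\
2&26&10&10&1
\end{array}
\]
\end{remark}

\section{Examples}

A type is \emph{admissible} if it matches none of the rules. We now realise the admissible types. The rules will often be used to conclude that further components are nonzero. A dot denotes the derivative of a function of one variable other than $t$. Unless stated otherwise, $\zeta=\partial_t$.

\begin{example}[\bf The cases $\beta=0$ and $\beta=\mu F$]\label{easy}
On $\R\times\R^4$ take $\eta=dt$, and move a constant coframe by a one-parameter group with
\[
\om_1'=\lambda\om_1+c\om_2+s_1\bar\om_1,\qquad\om_2'=\lambda\om_2-c\om_1,\qquad\om_3'=\lambda\om_3+s_3\bar\om_3 .
\]
Here $\bar\om_1=e^{01}-e^{23}$, and so on. This gives every subset of $\{5,8,9,11\}$. Lemma \ref{two}, with $V=\operatorname{span}(\om_1,\om_2,\bar\om_1)$, adds $2$.

Sasakian manifolds have type $\{6\}$, and non-Sasakian CR-integrable contact metric manifolds give $\{6,9\}$ \cite{Bl}. In the next three constructions $F=\beta$.

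On the Heisenberg group over $\mathbb C^2$, keep $\eta$ and the CR structure, and choose $\zeta$ so that $a$ is
\[
\Re(z_1dz_2),\qquad\Re(\bar z_1dz_2+z_1dz_1),\qquad\text{or their sum.}
\]
Then $F'=da$ on $D$. At the origin $\xi_{(9)}$ corresponds to the symmetric part of $\partial a^{1,0}$. We get $\{4,6,9,12\}$ together with $11$, with $8$, or with both.

On the hypersurface $\Im z_3=(1+t)|z_1|^2+|z_2|^2$, $t=\Re z_3$, the form $\Omega=dz_1\w dz_2$ is basic. This gives $\{4,6,8,12\}$. Lemma \ref{two} adds $2$ to $\{6\}$ and to the above types containing $9$.

Finally let $\eta=dt+\alpha_0+t\alpha_1$, with one-forms $\alpha_i$ on $\R^4$. Then $\beta=\beta_0+t\beta_1$, and the $\beta_i$ are arbitrary at a point.
\begin{itemize}
\item If they span an indefinite plane, take a basic $\Pi$ orthogonal to it. With Lemma \ref{two} we get $\{2,4,6,8,12\}$.
\item If they span a definite plane, take a basic $\Lambda^+$ containing it. We get $\{2,4,6,11,12\}$.
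\item If $\Pi$ is generic at $t=0$ and is transported by $\om'=-(\om\w F'/F^2)F$, we get $\{2,4,6,8,11,12\}$.
\end{itemize}
\end{example}

\begin{example}[\bf Pairs of maps of the plane]\label{pairs}
Use coordinates $(y,t)$ and a coframe $v^1,v^2,\sigma$ of the three-dimensional Heisenberg group, with $dv^j=0$ and $d\sigma=v^{12}$. For functions $g,h$ of $y$ and a $2\times2$ matrix function $U(y,t)$, put
\begin{gather*}
\eta=dt+h\sigma,\qquad\om=d(g\sigma),\qquad\chi=d(\sigma/g),\\
[U]=\textstyle\sum_j(U_{j1}\,dy/h-U_{j2}\,\sigma)\w v^j .
\end{gather*}
The forms $\om,\chi,[U]$ are mutually orthogonal, and $[U]^2=(2\det U/h)\,dy\w\sigma\w v^{12}$. If $dG$ is the Jacobian matrix of a map $G(y,t)\in\R^2$, then $[dG]$ is closed. Let $(\cdot,\cdot)$ be the polarisation of $\det$.

A \emph{pair} consists of a map $H$ and a matrix $U$ such that
\[
(\det U)'=0,\qquad(dH,U)=0,\qquad\rho=\det dH/\det U>0 .
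\]
Set $F=[dH]$ and $\Pi=\operatorname{span}([U],\om)$, where we require $p^2=\det U/(hg\dot g)=[U]^2/\om^2$ to be positive. Then
\[
a=\theta=0,\quad\mu=0,\quad\lambda=\rho'/2\rho,\quad\gamma=\kappa[U],\quad\text{where }\kappa=(dH',U)/\det U .
\]
The index $8$ is absent exactly when $dH'=\lambda\,dH+\kappa U$, and $9$ exactly when $U'$ is proportional to $dH$. If $U=dG$, then $2$ is absent exactly when $p$ is constant. When $\beta^\Pi\ne0$, the structure is aligned up to sign, with $q=\pm2\kappa pg\dot g/(gh)^{\textstyle\cdot}$.

There are three choices of $h$. In each, $p(y)$ can be prescribed by solving an ordinary differential equation.
\begin{itemize}
\item $h=1/g$ gives $7$ without $10$.
\item $h=g$ gives $10$ without $7$, and $q=\pm\kappa p$. The sign is fixed by that of $g$.
\item Solving for both $g$ and $h$ with generic initial values gives $7$ and $10$. In this case $q/\kappa$ can also be prescribed as a function of $y$.
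\end{itemize}

We now list pairs, starting with $U=dG$ and $\kappa\ne0$. In P1--P4 we take $H=G'$, so that $9$ is absent and $\kappa=-\rho$.
\begin{itemize}
\item[P1.] $G=e^y(\cos t,\sin t)$. Here $\rho=1$ and $8$ is absent.
\item[P2.] $G=(\sqrt{y^2+t^2},\operatorname{arsinh}(t/y))$. Here $\rho=y^2/(y^2+t^2)^2$. Since $dG$ is a basic matrix times a rotation, $8$ is absent.
\item[P3.] $G=(yt,y^2t^2+c(y))$. Here $\rho=-2y/\dot c$ is an arbitrary positive function of $y$, and $8$ is present.
\item[P4.] $G=e^yA(t)$ with $A''=-\rho(t)A$ and $\rho'\ne0$. Here $8$ is present.
\item[P5.] P3 with $G$ and $H$ interchanged. Here $\kappa=1$, $\rho(y)$ is arbitrary, and we have $9$ without $8$.
\end{itemize}

Next let $H=e^{my}A(t)$ and $G=e^yB(t)$, with $m\in\{1,2\}$, and suppose that the algebraic conditions on a pair hold at $t=0$. Then $A$ and $B$ are independent. Hence $A''$ and $B''$ are determined by the following equations at $y=0$:
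\begin{gather*}
(dH',dH)=\lambda\det dH,\qquad(dG',dG)=0,\\
(dH',dG)=-(dG',dH)=\kappa_0\det dG .
\end{gather*}
Their solutions are pairs with $\kappa=\kappa_0e^{(m-1)y}$.
\begin{itemize}
\item[P6.] Define $\lambda$ and $\kappa_0\ne0$ by $mA'=\lambda mA+\kappa_0B$, and start with $\lambda\ne0$. The matrix $dH'-\lambda\,dH-\kappa\,dG$ is singular and orthogonal to $dH$ and $dG$, so it vanishes. Since $(dH,dG)=0$, we have $B'\equiv\lambda B/m$ modulo $A$. So we have $9$ without $8$. Differentiating the definition gives $\kappa'/\kappa=(m-1)\lambda/m$.
\item[P7.] Prescribe $\lambda(t)$ and $\kappa_0(t)$ arbitrarily. For generic initial values, the first columns show that $8$ and $9$ are both present.
\end{itemize}

Three pairs have $[U]$ non-closed and $\lambda\ne0$.
\begin{itemize}
\item[P8.] With $w=t+iy$, let $H=w^3/3$ and $U=(iw/\bar w)\,dw$. Then $\kappa=-2y$, and $8,9$ are absent.
\item[P9.] Let $H=e^yA(t)$ and $U=e^yU_0(t)$, with $U'=-dH/\rho$ and with $A''$ determined by $\lambda=\kappa=1$. Generic initial values give $8$ without $9$.
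\item[P10.] Let $H=e^yA(t)$, $A''=2\lambda(t)A'-k(t)A$ and $U=dH'-\lambda\,dH$. Choose $\lambda\lambda'\ne0$, and choose $k$ so that $\det U=e^{2y}$. Then $\kappa=1$, and we have $9$ without $8$. Since $\dd[U]=-\dd\lambda\w F$, the index $2$ is present for constant $p$.
\end{itemize}

There are also pairs with $U=dG$ and $\kappa=0$ for every subset of $\{5,8,9\}$. Take $G=(y,t)$ and $H=(f_t,-f_y)$, where
\[
f=y^2+t^2,\quad e^{t+y^2},\quad t^2/y+y^3,\quad y^2+e^t .
\]
These give $\emptyset$, $\{5\}$, $\{8\}$ and $\{5,8\}$. Interchanging $G$ and $H$ in the third gives $\{9\}$. The maps $H=(e^{t+y},e^t)$ and $G=(e^t,e^{-t-y})$ give $\{5,9\}$, and P7 with $\kappa_0=0$ gives the last two.

Likewise P1--P7 give every subset of $\{5,8,9\}$ with $\kappa\neq0$. So we obtain all non-special types with $\beta\ne0$ that omit $4,6,12$.

For special types with $h=g$, the cases of Lemma \ref{scale}$(iii)$ are obtained as follows. For P8 and P9 the index $2$ is forced by R6.
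\begin{center}
\begin{tabular}{cll}
\toprule
$I\cap\{8,9\}$&without $2$&with $2$\\
\midrule
$\emptyset$&(a) P1; (d) P2&(b) P1; (c) P8; (d) P2\\
$\{8\}$&(a), (b) P3; (d) P4&(a), (b) P3; (c) P9; (d) P4\\
$\{9\}$&(a) P5; (c), (d) P6&(b) P5; (c) P10; (d) P6\\
$\{8,9\}$&(a)--(d) P7&Lemma \ref{two}\\
\bottomrule
\end{tabular}
\end{center}
The same table holds when $7$ is present. Then, in addition, P1 and P5 give both (a) and (b), with or without $2$.

Finally take P1 with $h=g$ and $q=1$, and replace $F$ by $F+\varepsilon(y)\chi$ with $\varepsilon$ small and nonconstant. This gives $\{4,9,10\}$. We have now realised all admissible special types that omit $6$ and one of $4,12$.
\end{example}

\begin{remark}\label{57}
For $f=e^{t+y^2}$, $h=1/g$ and $p$ constant, we have $dF=\eta\w F$, $d\Omega=0$ and $d\eta=\chi\in\Lambda^-$. This structure has strict type $\{5,7\}$, contrary to \cite[Theorem 4.1(ii)]{MC1}. The related \cite[Theorem 6.1]{MC2} assumes that the dimension is greater than five.
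\end{remark}

\begin{example}[\bf Adding $\chi$ to $F$]\label{chi}
In a structure of Example \ref{pairs} with $7$ present, replace $F$ by $F+\varepsilon\chi$, where $\varepsilon$ is a small constant, and keep $\Pi$. This creates $6$. It preserves $q$, $\gamma$ and the indices $2,4,5,7,10,11,12$. The index $8$ is now present exactly when $5$ or $8$ was. The index $9$ is present exactly when it was before or $\gamma\ne0$.

Consider the types that contain $6,7$, and that contain $8$ if they contain $5$. Among them we obtain all admissible non-special types without $4,12$. We also obtain the special types with $9$ in the cases (a), (b), and those with $8,9$ in the cases (c), (d).

For P2 use $F/\sqrt\rho+\varepsilon\chi$ instead. Then $\lambda=0$, $q'\ne0$ and $8$ is absent. Dividing this form by $q$ gives $\{4,5,6,7,9,10\}$, and Lemma \ref{two} adds $2$.
\end{example}

\begin{example}[\bf Adding $\om$ to $F$]\label{rot}
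This construction is modelled on the rotation of Sasaki--Einstein triples in \cite{CD,CDN}. For a pair with $U=dG$ and $\beta^\Pi\ne0$, keep $\Lambda^+$ and replace $F$ by $F+\om$. This creates $6$ and preserves the indices $4,5,7,8,10,12$. The index $9$ is present exactly when $8$ or $9$ was. The new plane is spanned by $[U]$ and the form
\[
(\rho p^2\om-F)/\sqrt{\rho(1+\rho p^2)},
\]
which has the same length. So $2$ is absent exactly when $\rho$ and $p$ are constant. If $\lambda=0$, then $q$ is multiplied by $\sqrt{1+1/(\rho p^2)}$. We obtain the following.
\begin{itemize}
\item From P1 without $7$: (a) without $2$, and (b) with $2$. Before rescaling, the latter has type $\{2,6,10,11\}$.
\item From P1 with $7$: (a) and (b), with or without $2$.
\item From P5 without $7$: (a) without $2$, and (a), (b) with $2$.
\item From P7 without $7$, with $m=1$ and $\lambda=0$: (a) and (e) without $2$.
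\item From P2 and P6: $\{2,5,6,10,11\}$, $\{2,5,6,7,10,11\}$ and $\{2,5,6,9,10,11\}$.
\end{itemize}

In the examples with $2$ of the first three items, substitute $t+t^2$ for $t$ in $F$ and $\Pi$. The Nijenhuis tensor at $t=0$ is unchanged, while now $q'\ne0$. Dividing $F$ by $q$ gives $\{2,4,5,6,10\}$, $\{2,4,5,6,7,10\}$ and $\{2,4,5,6,9,10\}$.

For P5 with $h=g$, choose $\rho$ nonconstant and $\rho+p^{-2}=1$. Use the form $F+\rho p^2\om$ and the plane spanned by $[U]$ and $\om-F$. These two forms are closed and of equal length. The form $(F+\rho p^2\om)/q$ is not closed, because $\rho p^2$ is not constant. This gives $\{4,6,9,10\}$.
\end{example}

\begin{example}[\bf Special types with $6,7,8$ and without $9$]\label{678}
In the examples from P1 with $7$ and without $2$ in Example \ref{rot}, $\Omega$ is closed and $\Omega'\equiv ik\Omega$ modulo $F$, for a real constant $k$. The form
\[
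\Xi=h^{-1}e^{k(y+it)}\,\dd(y+it)\w(v^1+iv^2)
\]
is closed, null, anti-self-dual and orthogonal to $\beta$, and $\Xi'=ik\Xi$. Replacing $\Omega$ by $\Omega+\varepsilon\Xi$ creates $8$, and changes neither $q$ nor any other index. If $\varepsilon$ is a generic small basic function, it also creates $2$. This gives (a) and (b), with or without $2$.

For (d), let $G=e^{yL}A(t)$, where $L=\left(\begin{smallmatrix}1&0\\1/2&1\end{smallmatrix}\right)$. Let $A$ solve
\[
\det(LA,A')=\det(LA',A'')=1,\qquad A(0)=(1,-\tfrac12),\quad A'(0)=(0,1).
\]
Then $\det dG=\det dG'$ is basic. At $t=0$ one finds $A''=(-1,0)$, $A'''=(-\frac12,-1)$ and $A''''=(\frac14,\frac12)$. So $\det(LA'',A''')$ has value $\frac34$ and derivative $-\frac12$ there. Choose $g$ with $\om^2=3[dG]^2$, and put
\[
\Omega=2[dG']+i([dG]+\om),\qquad F=[dG'']+\tfrac14\Im\Omega .
\]
These forms are closed and orthogonal, $\Omega^2=0$, $F^2>0$, $\Omega'=\frac i2\Omega+2F$ and $\lambda\ne0$. For the appropriate sign of $\beta\w\om\ne0$, which we fix by choosing $\dot h$, the structure is aligned. It has $\mu\ne0$ and $q'/q=2\lambda$. By R1 it has $7$ and $8$. This is case (d) without $2$.
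\end{example}

\begin{example}[\bf Curves of invariant coframes]\label{lie}
Let $e^0,\dots,e^3$ be a left-invariant coframe, depending on $t$, of a four-dimensional Lie group $X$. Take it as an adapted coframe and put $\eta=dt-e^0$. Then $\dd\om=d_X\om+e^0\w\om'$. Identify $\operatorname{span}(e^1,e^2,e^3)$ with $\R^3$, with Hodge star $*$, and write
\begin{gather*}
d_Xe^0=e^0\w u-*\sigma,\qquad d_X\om_i=-m_ie^{123}+e^0\w\textstyle\sum_jc_{ij}*e^j,\\
(e^0)'=ze^0+w,\qquad\om_i'=\textstyle\sum_j(A_{ij}\om_j+S_{ij}\bar\om_j).
\end{gather*}
Here $A-\lambda\,\mathrm{Id}$ is skew. The data $(A,S,w)$ are linear coordinates on $\mathfrak{gl}(4,\R)$. So we may prescribe them as functions of $t$ and of the coframe, and integrate. With $T=c+A-S$ we have
\begin{gather*}
\beta^-=-\tfrac12(\sigma+u+w),\qquad\beta^+=\sigma+\beta^-,\qquad a=-ze^0-w,\\
\dd\om_i=-m_ie^{123}+e^0\w\textstyle\sum_jT_{ij}*e^j .
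\end{gather*}
A single subscript on a matrix denotes a row. We use three facts.
\begin{itemize}
\item The index $2$ is absent if and only if, for some $x$ and $y$,
\begin{equation}\label{N}
T_2=(-m_3,x,-y),\qquad T_3=(m_2,y,x).
\end{equation}
\item The index $4$ is absent if $m_1=0$ initially and
\begin{equation}\label{T}
T_1=0,\qquad\sigma\cdot A_1=\beta^-\cdot c_1 .
\end{equation}
Indeed, \eqref{T} gives $\beta\w F'=0$. Then $\dd^2F=0$ is a homogeneous linear differential equation for $m_1$.
\item If $w=0$, rescaling $\eta$ by a function of $t$ makes $a=0$. Moreover $\beta'=z\beta$, so the condition $\beta^-=0$ persists if $\sum_i\sigma_iS_i=0$.
\end{itemize}

As initial data take $v^j=e^j-s_je^0$ and $e=\sum\varepsilon_jv^j$, with
\[
d_Xv^j=v^j\w e,\qquad d_Xe^0=2e^0\w e-(\sigma_1v^{23}+\sigma_2v^{31}+\sigma_3v^{12}).
\]
For $s=0$ we have $u=2\varepsilon$, $m=\sigma+2\varepsilon$ and $c=3[\varepsilon]$, where $[\varepsilon]$ is the skew matrix with $[\varepsilon]_{12}=\varepsilon_3$, and cyclically. The condition $s=0$ persists if $S-S^{\mathsf T}=-[w]$. For $2\varepsilon=s\times\sigma-\sigma$ we have $u=-\sigma$, $m=2s\times\sigma$ and $\sum_i\sigma_ic_i=0$. In the following list, parameters left free are set to zero.
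\smallskip

(1) Start from $s=0$, $\sigma=(-2,0,1)$, $\varepsilon=(1,0,0)$. Take $S_2=S_3=0$, $\lambda\in\{0,1\}$ and $A_{12}=-\sigma_3$. Solve \eqref{T} for $S_1$ and $A_{13}$. Initially $S_{12}=-1$ and \eqref{N} fails. If $w$ is chosen so that $\beta^-=0$, we get $\{2,6,8,10,12\}$ and $\{2,5,6,8,10,11,12\}$. If it is chosen so that $\beta^+=(1,0,0)$, we get $\{2,6,7,8,11,12\}$, with or without $5$.

(2) Start from $s=0$, $\sigma=(-2,0,1)$, $\varepsilon=(1,1,0)$. Take $w=0$ and $S_2=S_3=0$. Choose $\gamma$ aligned, with any prescribed $q(t)$, and solve \eqref{T} for $S_1$ and $\lambda$. Initially $\lambda=-q/2-3/4$. We get the special types with $6,7,8$ and without $9$, in the cases (c) and (d). In case (c), $2$ is present by R6. The Nijenhuis tensor at a given time depends only on the coframe and on $q$ at that time, so $2$ is obtained in case (d) too.

(3) With the initial data of (2), take $w=-m$, $S_2=S_3=0$, $S_1=(\lambda,m_3,-m_2)$, $A_1=S_1-c_1$ and $\lambda\sigma_1=\sigma_2\varepsilon_3-\sigma_3\varepsilon_2$. Then $s=0$ persists, $\beta^-=0$, and \eqref{N} and \eqref{T} hold. This gives $\{5,6,8,10,11,12\}$.

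(4) Start from $\sigma=(1,0,1)$, $s=(0,0,1)$ and $u=-\sigma$, so that $m=(0,2,0)$. Take $w=0$, and impose \eqref{N} and $\sum_i\sigma_iS_i=0$. These equations determine $S$ from $A,x,y$. Taking $\lambda=0$, $x$ generic, and $q=1$ after the rescaling of $\eta$, we get $\{4,6,8,9,10\}$.

Alternatively, impose \eqref{T} as well. This determines $\lambda,A_{13},x,y$, and initially $\lambda=1$. For generic $A_{12}$ we have $S_{12}\ne0$, and we get $\{5,6,8,9,10,11\}$.

(5) Start from $s=\sigma=(1,0,1)$ and $u=-\sigma$, so that $m=0$ and $c_1=-\frac32(1,1,-1)$. Take $w=-\sigma-u$, $S_1=0$, $A_1=-c_1$, and impose \eqref{N}. It remains to keep $\sigma\cdot c_1=0$.

Changing $x$ adds to the velocity a multiple of the variation $\delta e^0=e^0$, $\delta e^1=-e^1$. This variation fixes $F$ and changes $\sigma\cdot c_1$ by $2(\sigma_2c_{12}+\sigma_3c_{13})$, which is initially $3$. So we can solve $(\sigma\cdot c_1)'=0$ for $x$. The resulting structure has $5,6$ and omits $2,4,7,8$. By R1, R7 and Lemma \ref{scale} we get $\{5,6,9,10,11,12\}$.
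\end{example}

\begin{example}[\bf Further explicit structures]\label{misc}
(1) Take a strictly pseudoconvex hypersurface in the twistor space of $\R^4$ \cite{AHS}, transverse to the fibres. Let $D$ be its complex tangent bundle, with the metric of $\R^4$, and let $\zeta$ be tangent to the fibres. Then $2,8,9,10$ are absent, and the type is $\{4,6,7,11,12\}$.

(2) Let $\eta=dt+y\,dx$ and $\psi^1+i\psi^2=y^{-1}\dd e^{t+iy}$. The forms $\psi^j$ are closed and $(\psi^j)'=\psi^j$. With real coordinates $z_1,z_2$, put
\begin{gather*}
\Omega=(\psi^1+i\,dz_1)\w(\psi^2+i\,dz_2),\\
F=\psi^1\w dz_1+\psi^2\w dz_2+\tfrac12(\psi^{12}+dz_1\w dz_2).
\end{gather*}
Then $F'=F+\frac12\Re\Omega$, and $\beta$ is a multiple of $\psi^{12}$. The type is $\{5,6,7,9,10,11\}$.

(3) Let $u=u(x)$, $e_1+ie_2=e^{it}dz$ and $P+iQ=e^{-u}(dx+i\,dy)\w(e_1+ie_2)$. Put
\[
\eta=dt+\dot u\,dy+e^{-u}e_1,\qquad F=P+g(x)\,dx\w dy+k(x)e_{12},\qquad\dot k=e^{-2u}.
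\]
Then $F$ is closed, $F'=-Q$, both $P$ and $Q$ have Lee form $a=-e^{-u}e_2$, and
\[
\beta=\ddot u\,dx\w dy-\dot uP+e^{-2u}e_{12}.
\]
Start from $u=0$ and $k=1$.

First take $g=2e^{-2u}$ and $\Pi=\operatorname{span}(Q,e_{12}-P)$. Then $2$ is absent. Solve $\ddot u=\mu g$, where $\mu=(e^{-2u}-\dot u)/(k+1)$. Then $\beta=\mu F+(\mu+\dot u)(e_{12}-P)$. The initial values $\dot u=\frac12$ and $\dot u=-2$ give opposite signs of $\mu+\dot u$, so one of them is aligned. Rescale $\eta$ to get $q=1$. As $\beta'=\dot uQ$ is not proportional to $\beta$, the type is $\{6,9,10,12\}$.

Secondly take $g=1$ and $\Lambda^+=\operatorname{span}(F,P,Q)$. Solve $k\ddot u+2k\dot u+e^{-2u}=0$ with $\dot u\ne0$. Then $\beta^+=-\dot uF$, and the type is $\{2,6,7,11,12\}$.

(4) Let $\varepsilon=\pm1$, $k=u^\varepsilon$, $\dot m=\dot k/u$, $z=z_1+iz_2$ and $w=t+iu$. Near $u=1$ put
\begin{gather*}
\eta=dt+k\,dx-2m(u)\,dz_1+2\varepsilon z_1dz_2,\qquad\psi=(u/k)\,du+i(u\,dx-2dz_1),\\
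\Omega=dz\w\bigl((w/\bar w)\psi+i\,d\bar z\bigr).
\end{gather*}
The form $\dd((w/\bar w)\psi)\w\Omega$ has the factor $w/\bar w-1-2iu/\bar w=0$, so $2$ is absent. Also $\beta\perp\Im\Omega$. Let $F=f\beta-\Re\Omega$, where the basic function $f$ is determined by $F\perp\Re\Omega$. Then $F^2>0$ and $F'=-2u|w|^{-2}\Im\Omega$. At $u=1$, changing $\varepsilon$ reverses $\beta$ and fixes $F$. So one choice is aligned, with $\lambda=0$ and $q'\ne0$. Dividing $F$ by $q$ gives $\{4,5,6,9,10\}$.

(5) Let $u=dz$. Take forms
\[
\Theta=-Xu+Y\bar u,\quad\Xi=Zu+X\bar u,\quad a=4\Re(Xu),\quad\pi=Bu+C\bar u,
\]
whose coefficients depend on $\Re z$, with $X$ imaginary. Consider the equations
\[
dw=\Theta\w w+\Xi\w\bar w+\eta\w\bar u,\qquad d\eta=\eta\w a+\Re(\pi\w w)
\]
for a coframe $(u,w,\eta)$ on $\mathbb C\times\R^3$. They are solvable when the corresponding connection over $\mathbb C$ is flat, that is, when
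\begin{gather*}
da=\Re(\pi\w\bar u),\qquad d\pi+(a+\Theta)\w\pi+\bar\Xi\w\bar\pi=0,\\
d\Theta=\Xi\w\bar\Xi+\tfrac12\pi\w\bar u,\qquad d\Xi=(\Theta-\bar\Theta)\w\Xi+\tfrac12\bar\pi\w\bar u .
\end{gather*}
These are ordinary differential equations for $X$, $B-C$, $Y$ and $Z$. Let $\zeta$ be dual to $\eta$ in this coframe, and put $\om_2=\frac i2(u\w\bar u+w\w\bar w)$ and $\om_3+i\om_1=u\w w$. Then $\om_2$ and $\om_3$ have Lee form $2\Re\Theta$, and
\[
\om_1'=-iu\w\bar u,\qquad\om_2'=\om_1,\qquad\om_3'=0 .
\]
Taking $B\equiv i$ gives $\{4,6,7,8,11,12\}$. Taking $C\equiv0$ and $B(0)=1+i$ gives an aligned structure, which rescales to $\{4,6,8,10,12\}$.

(6) Solve $K'=-2\nu K$ and $\nu'=2K(1+K)$, with $K,\nu>0$. Put
\[
N=\nu^2+K^2+K,\qquad p=\nu(N+2K)/N,\qquad y=-K(N+2K+2)/N .
\]
Consider the Lie group with $d_Xe^0=0$ and
\[
d_Xe^j=e^0\w\bigl(e^j+n_j(e^1+e^3)\bigr),\qquad n=(K,-\nu,-K)/N,
\]
at $t=0$. Move this coframe by $(e^0)'=0$, $(e^1)'=Ke^2$ and
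\begin{align*}
(e^2)'&=pe^0+ye^1+pe^2+Ke^3,\\
(e^3)'&=-(1+y)e^0+pe^1-Ke^2+pe^3 .
\end{align*}
Let $Z$ be the matrix of this system modulo $e^0$. Then $(e^1+e^3)'\equiv p(e^1+e^3)$ and $n'=(Z-p)n$. So the structure equations hold for all $t$. Put
\begin{gather*}
\eta=dt+(e^1-\nu e^2-Ke^3)/N,\qquad F=(e^{01}+Ke^{23})/N,\\
\Omega=(e^0+ie^1)\w(e^2+ie^3)/N .
\end{gather*}
Direct differentiation gives $a=-e^0-e^2$ and
\begin{gather*}
\beta=F+\Im\Omega,\qquad\Omega'=(\nu-iK)\Omega-F,\\
\dd F=e^0\w F,\qquad\dd\Omega=(2e^0+e^2)\w\Omega .
\end{gather*}
Moreover $\lambda=0$, while $F'$ has the nonzero term $-2\nu KN^{-2}e^{01}$. Since $de^0=0$, a basic rescaling of $F$ removes $4$. We get $\{6,8,10,11,12\}$.
\end{example}

\begin{example}[\bf The type $\{5,6,7,10,11,12\}$]\label{last}
This is the only type allowed by R1 and Proposition \ref{deep} when $5,6$ are present and $2,4,8,9$ are absent. Let $Q=Q_0-2sQ_1$ be a pencil of positive quadratic forms on $\R^3$, such that $S=Q^{-1}Q_1$ has distinct eigenvalues. For $f\in\R^3$ and a function $p(s)>0$, put
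\[
\Phi(f)=p\,ds\w Q(f,dx)+f\lrcorner\,dx^{123}
\]
on $\R\times\R^3$. For constant $f$ these forms are closed, and their Gram matrix is proportional to $Q$. We take their span as $\Lambda^+$. On $\Sigma\times\R^3$, where $\Sigma$ is a surface in $(s,f)$-space, let $F=\Phi(f)$ and let $\zeta$ be tangent to the curves $s=\mathrm{const}$ of $\Sigma$. Then $8$ and $9$ are absent.

For generic $f$, the function $y\mapsto Q(f,(S-y)^{-1}f)$ has a nondegenerate non-real critical point $y$. Its critical value $R$ is nonzero, for otherwise $Q(Sr,\bar r)=yQ(r,\bar r)$ with $r=(S-y)^{-1}f$. Let $\Sigma$ be a level set of the complex function
\[
\mathcal I=R/\bigl(|f|^3\sqrt{\det Q}\bigr).
\]
The vector $o=r/R$ is null and $Q(o,f)=1$. So there is an orthonormal frame with $e_1=f/|f|$ and
\[
|f|\,o=e_1+\tfrac12\lambda e_2+\tfrac i2\sqrt{\lambda^2+4}\,e_3 .
\]
Replacing $y$ by $\bar y$ if necessary, we may assume that the $\Phi(e_i)$ are proportional to an adapted triple. Since $(S-y)o$ is parallel to $e_1$, we have $\lambda\ne0$ for generic $f$. With $\Delta=S_{22}-S_{33}$ and some $h\ne0$, the same fact gives
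\[
2S_{12}=-\lambda\Delta,\quad S_{23}=\lambda h,\quad S_{13}=-(\lambda^2+2)h,\quad y=S_{33}+ih\sqrt{\lambda^2+4}.
\]
As $R$ is a critical value, $d\log R=2Q(df,o)-2(2|f|^2/R+3y)\,ds$. Write $df=|f|\sum\pi_ie_i$. The equation $d\mathcal I=0$ becomes
\[
\pi_1-\lambda\pi_2=(\lambda^2+1)\Delta\,ds,\qquad\pi_3=-2(\lambda^2+1)h\,ds .
\]
So $\Sigma$ is a surface, and we may normalise $\zeta$ by $\pi(\zeta)=(\lambda,1,0)$. Let $\partial$ be the tangent field with $\partial s=1$ and
\[
\pi(\partial)=\bigl(\Delta-\lambda S_{12},\ S_{12},\ -2(\lambda^2+1)h\bigr).
\]
The symmetric part of the matrix $Q(\partial e_i,e_j)$ is $S$. Hence $Q(\partial e_2,e_1)=S_{12}$ and $Q(\partial e_3,e_1)=-2h$.

A choice of $D$ is a choice of a quaternion function $\tau$, with $\dd k=(\partial k+k'\tau)\,ds$ for functions $k$ on $\Sigma$. The Lee forms of $\Phi(e_2)$ and $\Phi(e_3)$ agree exactly when
\[
\tau=S_{12}-2h\qi+2\lambda h\qj-\Delta\qk .
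\]
With this value, $(\lambda\qi+\qj)\tau=-\pi(\partial)$, which says that $F$ is closed. So $2$ and $4$ are absent.

Finally, the term of $d\eta$ containing $\dot p$ is $(\dot p/p)\,ds\w(\Im\tau)ds$. Its product with $F$ is nonzero because $h\ne0$. So we can choose $\dot p$ with $\mu\ne0$. By R1 and R7 the type is $\{5,6,7,10,11,12\}$.
\end{example}

\begin{theorem}\label{ex}
Every admissible type other than $\{6,8,10,12\}$ and $\{5,6,9,10,11\}$ occurs in dimension five.
\end{theorem}

\begin{proof}
We use Lemma \ref{two} to add $2$ to any type containing $9$ and one of $7,8$.

Consider first the non-special types that omit $4$ and $12$. Those without $6$, and those without $7$ and $10$, are in Examples \ref{easy} and \ref{pairs}. Those with $6,7$ are in Example \ref{chi}, unless they contain $5$ but not $8$. In that case they are in Examples \ref{rot} and \ref{misc}(2). Those with $6,10$ and without $7$ come from Examples \ref{rot} and \ref{lie}(4), together with Lemma \ref{scale}$(ii)$.

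By Lemma \ref{scale}$(i)$, the other non-special types follow from these and from the types below. Each bracketed group of indices is optional.
\begin{center}
\begin{tabular}{ll}
\toprule
Types&Examples\\
\midrule
$\{[2],4,6,8,[9],12\}$, $\{[2],4,6,[8],9,11,12\}$, $\{2,4,6,[8],11,12\}$&\ref{easy}\\
$\{4,6,7,[8],11,12\}$, $\{2,6,7,11,12\}$&\ref{misc}(1),(3),(5)\\
$\{2,[5],6,7,8,11,12\}$, $\{2,[5],6,8,10,11,12\}$&\ref{lie}(1)\\
$\{[5],6,8,10,11,12\}$&\ref{lie}(3), \ref{misc}(6)\\
$\{5,6,9,10,11,12\}$&\ref{lie}(5)\\
$\{5,6,7,10,11,12\}$&\ref{last}\\
\bottomrule
\end{tabular}
\end{center}

For special types, Lemma \ref{scale}$(ii)$ reduces the problem to $\{4,6,8,10,12\}$, which is in Example \ref{misc}(5), and to the types that omit one of $4,12$. Those without $6$ are in Example \ref{pairs}. Those with $6$ are found as follows.
\begin{center}
\begin{tabular}{cll}
\toprule
$I\cap\{8,9\}$&without $7$&with $7$\\
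\midrule
$\emptyset$&\ref{rot}&\ref{rot}\\
$\{8\}$&\ref{lie}(1)&\ref{678}, \ref{lie}(2)\\
$\{9\}$&\ref{rot}, \ref{misc}(3),(4)&\ref{chi}\\
$\{8,9\}$&\ref{rot}, \ref{lie}(4)&\ref{chi}\\
\bottomrule
\end{tabular}
\end{center}
In total, $1024-173-2=849$ types are realised.
\end{proof}

\end{document}
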